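\documentclass[10pt,leqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem*{tthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{tquestion}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathcal R}
\newcommand{\oone}{{\omega_1}}
\newcommand{\two}{\{0,1\}}
\newcommand{\pNfin}{\mathcal P(\N)/\mathrm{Fin}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\bv}[1]{\bigl\|#1\bigr\|}
\newcommand{\meas}[1]{\mu\bigl(\bv{#1}\bigr)}

\begin{document}

\title[An indestructible non-Hausdorff gap]
{An indestructible non-Hausdorff gap from random branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirschorn proved that uncountably many random reals add an indestructible
$(\oone,\oone)$ gap in $\pNfin$ that is inequivalent to every gap with
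Hausdorff's condition. We give a short direct proof. One side of the gap
consists of sets of initial segments of the random reals, and the other side is
obtained by changing the last digit of each segment. Neither an auxiliary
forcing nor a completeness theorem is needed.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

An $(\oone,\oone)$ \emph{pregap} in $\pNfin$ is given by a sequence
$(a_\alpha,b_\alpha:\alpha<\oone)$ of subsets of $\N$ such that
\begin{enumerate}
\item[(i)] both $(a_\alpha)$ and $(b_\alpha)$ are strictly increasing modulo
  finite sets,
\item[(ii)] $a_\alpha\cap b_\beta$ is finite for all $\alpha,\beta<\oone$.
\end{enumerate}
Write $a\subseteq^* b$ when $a\setminus b$ is finite. A set $c\subseteq\N$
\emph{interpolates} the pregap if $a_\alpha\subseteq^* c$ and
$b_\alpha\subseteq^*\N\setminus c$ for every $\alpha$. A pregap with no
interpolating set is a \emph{gap}, and a gap is \emph{indestructible} if it
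remains one in every $\oone$-preserving forcing extension.

The gap that Hausdorff built in~\cite{Ha} has the following property, now called
\emph{Hausdorff's condition} (as usual $k=\{0,\dots,k-1\}$):
\begin{equation}
  \label{eq:H}
  \{\alpha<\beta:a_\alpha\cap b_\beta\subseteq k\}\text{ is finite}
  \quad\text{whenever $\beta<\oone$ and $k\in\N$.}
\end{equation}
This implies indestructibility. Since~\eqref{eq:H} can be spoiled by altering
countably many terms, a converse can only be expected up to equivalence.

\begin{defn}
Two pregaps $(a_\alpha,b_\alpha:\alpha<\oone)$ and
$(c_\alpha,d_\alpha:\alpha<\oone)$ are \emph{equivalent} if the $a_\alpha$
generate the same ideal of $\pNfin$ as the $c_\alpha$, and the $b_\alpha$
generate the same ideal as the $d_\alpha$.
\end{defn}

\begin{tquestion}[Scheepers~\cite{Sch}]
Up to equivalence, does Hausdorff's condition hold for all indestructible
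$(\oone,\oone)$ gaps\textup?
\end{tquestion}

The answer is positive under the $P$-ideal dichotomy~\cite{AT}.
Hirschorn~\cite{Hir} showed that random reals make it negative, and our purpose
is to give a simple proof of his result.

\begin{tthm}[Hirschorn]
Every nonseparable measurable algebra $\R$ forces, with positive probability,
that some indestructible $(\oone,\oone)$ gap in $\pNfin$ is equivalent to no
$(\oone,\oone)$ gap satisfying Hausdorff's condition.
\end{tthm}

In~\cite{Hir} a name for the gap is added by a poset of finite approximations.
Most of the work goes into an amalgamation argument showing that this poset has
the ccc, after which Keisler's completeness theorem for the quantifier ``there
exist uncountably many'' yields such a name in the ground model. Hirschorn
remarks that he knows of no construction by recursion on the countable ordinals.
Later, Borodulin-Nadzieja and Chodounsk\'y~\cite{BC} found other consistent
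counterexamples to the Question, including one with a simpler description, in
their study of towers and of the extension by $\aleph_1$ Cohen reals.
Constructions from Cohen reals do not give the Theorem, as a measurable algebra
adds no such reals.

Our gap is defined by the explicit formula~\eqref{eq:gap}. Its only ingredient
besides the random reals is an increasing chain of slaloms in the ground model,
obtained by a routine recursion (Lemma~\ref{l:chain}).

Several ideas are borrowed. The criterion in Lemma~\ref{l:criterion} is
from~\cite[\S2.1]{Hir}; we prove it in full, without the theorem of Gillis used
there. Also from~\cite{Hir} is the idea of letting the first difference between
independent random strings produce a point of $a_\alpha\cap b_\beta$, while
independence makes large points of this intersection unlikely. Pairing the nodes
along a branch of the binary tree with their siblings is the standard example of
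a perfect Luzin gap (see~\cite{To} for such gaps). Luzin gaps were enlarged to
$(\oone,\oone)$ gaps by Kalemba and Plewik~\cite{KP}, with a different method and
assuming $\mathfrak b>\oone$. Our contribution is the observation that, for
random branches, a chain of slaloms performs such an enlargement and gives
Hirschorn's criterion at the same time.

\section{Construction}
\label{sec:construction}

\subsection{A measure theoretic criterion}
\label{sec:criterion}

Hausdorff's condition is ruled out when the intersections of the two sides are
uniformly bounded in probability. We write $\|\varphi\|$ for the Boolean value of
$\varphi$. Recall that a probability algebra has the ccc, and so preserves
$\oone$.

\begin{lem}
\label{l:criterion}
Suppose that a probability algebra $(\R,\mu)$ forces
$(\dot a_\alpha,\dot b_\alpha:\alpha<\oone)$ to be an $(\oone,\oone)$ pregap, and
that for each $\varepsilon>0$ there is a $k\in\N$ with
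\begin{equation}
  \label{eq:tight}
  \meas{\dot a_\alpha\cap\dot b_\beta\nsubseteq k}<\varepsilon
  \quad\text{for all $\alpha,\beta<\oone$.}
\end{equation}
Then $\R$ forces that no equivalent pregap satisfies Hausdorff's condition.
\end{lem}

\begin{proof}
Assume that $x\ne0$ forces $(\dot c_\alpha,\dot d_\alpha:\alpha<\oone)$ to be an
equivalent pregap satisfying~\eqref{eq:H}. Put $\varepsilon=\mu(x)/4$ and take
$k$ as in~\eqref{eq:tight}. By equivalence and the ccc, for each $\alpha$ there
is an ordinal $f(\alpha)<\oone$ so large that $x$ forces
\[
  \dot e_\alpha=(\dot c_\alpha\setminus\dot a_{f(\alpha)})
  \cup(\dot d_\alpha\setminus\dot b_{f(\alpha)})
\]
to be finite. Choose an integer $l_\alpha\ge k$ with
$\mu\bigl(x\cdot\bv{\dot e_\alpha\nsubseteq l_\alpha}\bigr)<\varepsilon$. The map
$\alpha\mapsto l_\alpha$ has a constant value $l$ on an uncountable set, from
which we pick $\alpha_0<\alpha_1<\dots<\beta$. It is forced that
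\[
  \dot c_{\alpha_i}\cap\dot d_\beta\subseteq
  (\dot a_{f(\alpha_i)}\cap\dot b_{f(\beta)})
  \cup\dot e_{\alpha_i}\cup\dot e_\beta,
\]
and hence each $x_i=x\cdot\bv{\dot c_{\alpha_i}\cap\dot d_\beta\subseteq l}$ has
measure at least $\mu(x)-3\varepsilon=\varepsilon$. So
$\bigwedge_{j}\bigvee_{i\ge j}x_i$ has measure at least $\varepsilon$ too. This
condition is below $x$ and forces $\dot c_{\alpha_i}\cap\dot d_\beta\subseteq l$
for infinitely many $i$, contrary to~\eqref{eq:H}.
\end{proof}

\subsection{Notation}
\label{sec:notation}

From now on $n$ ranges over the positive integers. Let $T=\bigcup_n\two^n$. We
build the gap from subsets of $T$, identifying $T$ with $\N$ by a fixed
bijection. For $s\in T$, let $s'$ be the result of changing the last digit
of~$s$. Note that if $r,t\in\two^\N$ are distinct, then
\begin{equation}
  \label{eq:split}
  r\res n=(t\res n)'\quad\text{for the least $n$ such that $r\res n\ne t\res n$.}
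\end{equation}

\subsection{Proof of Theorem}
\label{sec:proof}

We begin with the chain of slaloms, which is chosen in the ground model.

\begin{lem}
\label{l:chain}
There are sets $F_\alpha(n)$, for $\alpha<\oone$ and $n\ge1$, such that
\begin{enumerate}
\item[\textup{(a)}] $\alpha\in F_\alpha(n)\subseteq\alpha+1$,
\item[\textup{(b)}] $|F_\alpha(n)|\le n+1$,
\item[\textup{(c)}] if $\alpha<\beta$ then $F_\alpha(n)\subseteq F_\beta(n)$ for
  all but finitely many $n$.
\end{enumerate}
\end{lem}

\begin{proof}
We use recursion, ensuring also that $|F_\alpha(n)|/n\to0$ for each $\alpha$. At
stage $\beta$, choose reals $w_\alpha>0$ $(\alpha<\beta)$ with sum at most $1$,
and put
\[
  F_\beta(n)=\{\beta\}\cup\bigcup\bigl\{F_\alpha(n):
  \alpha<\beta\text{ and }|F_\alpha(n)|/n\le w_\alpha\bigr\}.
\]
Then (a) is clear, and (c) holds because $|F_\alpha(n)|/n\to0$. Moreover
\[
  \frac{|F_\beta(n)|}{n}\le\frac1n+
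  \sum_{\alpha<\beta}\min\Bigl(\frac{|F_\alpha(n)|}{n},\,w_\alpha\Bigr).
\]
The sum is at most $1$, which gives (b), and it tends to $0$ as $n\to\infty$ by
dominated convergence.
\end{proof}

Let $\R$ be a nonseparable measurable algebra. By Maharam's
theorem~\cite[332B]{Fr}, $\R$ has a countable partition of unity into elements
$z$ whose principal ideals, with normalized measure, are isomorphic to the
measure algebras of cubes $\two^{\theta_z}$ with the usual product measure. Some
$\theta_z$ is uncountable, since otherwise $\R$ would be separable. Working below
this $z$, we may assume that $(\R,\mu)$ is the measure algebra of
$(\two^\N)^\theta$ for some $\theta\ge\oone$. We show that the conclusion then
holds with probability one.

Let $\dot r_\xi$ $(\xi<\oone)$ name the random element of $\two^\N$ at coordinate
$\xi$. These reals are independent and uniformly distributed, and in particular
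are forced to be pairwise distinct. Define names for subsets of $T$ by
\begin{equation}
  \label{eq:gap}
  \dot a_\alpha=\{\dot r_\xi\res n:n\ge1,\ \xi\in F_\alpha(n)\}
  \quad\text{and}\quad
  \dot b_\alpha=\{s':s\in\dot a_\alpha\}.
\end{equation}

\medskip
\noindent\emph{This is an $(\oone,\oone)$ pregap.}
Let $\alpha<\beta$. By (c), $\dot a_\alpha\subseteq^*\dot a_\beta$ is forced. By
(a), $\dot r_\beta\res n\in\dot a_\beta$ for every $n$. On the other hand
$\beta\notin F_\alpha(n)$, and so by (b),
\[
  \meas{\dot r_\beta\res n\in\dot a_\alpha}\le(n+1)2^{-n}.
\]
By the Borel--Cantelli lemma, $\dot a_\beta\setminus\dot a_\alpha$ is forced to
be infinite. As $s\mapsto s'$ is a permutation of $T$, the $\dot b_\alpha$ are
also strictly increasing modulo finite sets. This proves~(i).

The event $\dot r_\xi\res n=(\dot r_\eta\res n)'$ has probability $2^{-n}$ if
$\xi\ne\eta$, and probability $0$ if $\xi=\eta$. Summing over
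$\xi\in F_\alpha(n)$ and $\eta\in F_\beta(n)$ we get, for all
$\alpha,\beta<\oone$ and $m\ge1$,
\begin{equation}
  \label{eq:tail}
  \meas{\dot a_\alpha\cap\dot b_\beta\text{ has an element of length}\ge m}
  \le\sum_{n\ge m}(n+1)^2\,2^{-n}.
\end{equation}
The right side tends to $0$ as $m\to\infty$, so $\dot a_\alpha\cap\dot b_\beta$
is forced to be finite. This proves~(ii).

\medskip
\noindent\emph{No equivalent pregap satisfies Hausdorff's condition.}
The bound in~\eqref{eq:tail} does not depend on $\alpha$ or $\beta$, and only
finitely many members of $T$ have length less than $m$. Thus
Lemma~\ref{l:criterion} applies.

\medskip
\noindent\emph{The pregap is an indestructible gap.}
Let $G\subseteq\R$ be generic, and drop the dots to denote interpretations
by~$G$. Work in any $\oone$-preserving forcing extension of $V[G]$, possibly
$V[G]$ itself, and suppose that $c\subseteq T$ interpolates the pregap. By~(a),
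for each $\alpha$ there is an $m_\alpha\in\N$ such that
\[
  r_\alpha\res n\in c\quad\text{and}\quad(r_\alpha\res n)'\notin c
  \quad\text{for all $n>m_\alpha$.}
\]
Since $\oone$ is still uncountable, there are $\alpha\ne\beta$ with
$m_\alpha=m_\beta=m$ and $r_\alpha\res m=r_\beta\res m$. By~\eqref{eq:split},
$r_\alpha\res n=(r_\beta\res n)'$ for some $n>m$. The left side is in $c$ and the
right side is not. This contradiction proves the Theorem.\qed

\begin{remark}
The gap in~\cite{Hir} has the further property that, for suitable
representatives, $a_\alpha\cap b_\beta=\emptyset$ if and only if $\alpha=\beta$.
So does the gap~\eqref{eq:gap}. Put
\[
  a^*_\alpha=a_\alpha\setminus\{(r_\alpha\res n)':n\ge1\}
  \quad\text{and}\quad
  b^*_\alpha=b_\alpha\setminus a^*_\alpha.
\]
These two sets are disjoint, and only points of the finite set
$a_\alpha\cap b_\alpha$ have been removed. We still have
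$r_\alpha\res n\in a^*_\alpha$ and $(r_\alpha\res n)'\in b^*_\alpha$ for all $n$,
so~\eqref{eq:split} gives $a^*_\alpha\cap b^*_\beta\ne\emptyset$ whenever
$\alpha\ne\beta$.
\end{remark}

\end{document}
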